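\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\SLREL}{\mathbf{SLREL}}
\newcommand{\WW}{\mathrm{WW}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Indet}{Indet}
\DeclareMathOperator{\rad}{rad}

\title{Normal Forms for Paths of Linear Canonical Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li-Bland and Weinstein identified the morphisms in the Wehrheim--Woodward
category of linear canonical relations with pairs consisting of a relation and
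a nonnegative integer, and showed that composition of these pairs is continuous
in the Sabot topology. We give a short, direct proof of both statements. Any
two composable relations are brought to a normal form by splitting off the
subspace on which transversality fails, and longer paths follow by induction.
Continuity comes from a single dimension formula.
\end{abstract}

\section{Introduction}

The quantization of linear canonical relations, as studied by Guillemin and
Sternberg~\cite{GS}, respects composition only when a transversality condition
holds. The same condition matters on the classical side: linear canonical
relations form a category $\SLREL$ (see~\cite{BT}), but its composition law
can jump at nontransversal pairs. Following Wehrheim and Woodward~\cite{WW},
one may therefore carry out only the transversal compositions and leave the
others as formal products. This produces a category $\WW(\SLREL)$, given by
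generators and relations.

Li-Bland and Weinstein~\cite{LW} determined this category completely. Their
main result says that a formal product remembers just two things, the
set-theoretic composite $f$ of its factors and an integer $k\geq 0$ measuring
the failure of transversality, and that the pairs $(f,k)$ carry a natural
topology in which composition is continuous \cite[Theorems~7.8 and~8.9]{LW}.
The purpose of this paper is to prove that result by more elementary means.

The classification in~\cite{LW} is reached in several stages. A general theorem
on highly selective categories, extending~\cite{We11}, shortens every formal
product to a reduction and a coreduction. A rigid monoidal structure is then
constructed on the WW-category, so that a morphism can be replaced by its
graph. Finally, graphs are compared by means of a classification of pairs of
subspaces, one Lagrangian and one isotropic. Weinstein's later versions of the
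theorem, for (co)isotropic relations~\cite{We15} and for compact group
actions~\cite{We24}, go through corresponding stages.

None of these stages is needed here. For a composable pair $(f,g)$, the
obstruction to transversality is an isotropic subspace of the middle space. If
we complete a basis of this subspace to a symplectic basis, both relations
split as products, and what remains of them is transversal. This gives a normal
form for pairs. Multiplying a normal form by one more relation again gives a
pair, so the same normal form serves for products of any length. The argument
occupies Lemma~\ref{lem-pair} and Proposition~\ref{prop-normal}, and the
classification is Theorem~\ref{thm-indexed}.

Continuity is obtained in~\cite{LW} from that of symplectic reduction, which
rests on a refinement of a theorem of Sabot~\cite{Sa} and on two distance
estimates, the second proved by reducing one dimension at a time. We treat
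composition directly in Theorem~\ref{thm-continuous}, and so supply the
independent proof whose possibility is raised in \cite[Remark~8.10]{LW}. The
last section is a supplement, on which nothing else depends; it recovers the
description of the Sabot topology as a quotient topology.

The theorems themselves are those of~\cite{LW}, and so are the notions of
trajectory and excess. Our normal form is the minimal representative in
\cite[Proposition~7.6]{LW}, written for a morphism instead of its graph. The
use of kernel and indeterminacy to describe the excess follows~\cite{We15}, and
the compactness step in Theorem~\ref{thm-continuous} is modeled on
\cite[Theorem~8.4]{LW}. What is new is the direct passage to the normal form and
the use of Lemma~\ref{lem-triangle}. The proofs assume only standard facts
about symplectic vector spaces and Lagrangian Grassmannians.

\section{Paths and their excess}

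All vector spaces are real and finite-dimensional. A morphism $X\leftarrow Y$
in $\SLREL$ is a Lagrangian subspace of $X\times\overline Y$, where the bar
reverses the sign of the symplectic form, and morphisms are composed as
relations. We write $\one$ for the zero space and identify $X\times\one$
with~$X$. For
$X\stackrel{f}{\longleftarrow}Y\stackrel{g}{\longleftarrow}Z$, put
\[
\ker f=\{y\mid (0,y)\in f\},\qquad
\Indet g=\{y\mid (y,0)\in g\},\qquad
\E(f,g)=\dim(\ker f\cap\Indet g).
\]
The pair $(f,g)$ is \emph{congenial} if $\E(f,g)=0$. This says that each
element of $fg$ comes from just one point of~$Y$; on taking symplectic
orthogonals, it is the usual transversality condition. A pair containing an
isomorphism is congenial. Cartesian products satisfy
\begin{equation}\label{eq-product}
(f\times f')(g\times g')=fg\times f'g',\qquad
\E(f\times f',g\times g')=\E(f,g)+\E(f',g').
\end{equation}

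\begin{Definition}
A \emph{path} is a nonempty finite composable sequence $(f_1,\ldots,f_n)$ in
$\SLREL$. A \emph{move} replaces two adjacent entries forming a congenial pair
by their composite. The morphisms of $\WW(\SLREL)$ are the classes
$[f_1,\ldots,f_n]$ of paths under the equivalence relation generated by moves,
and they are composed by concatenation.
\end{Definition}

In~\cite{LW}, paths are padded with infinitely many identities. Since
identities can be inserted and deleted by moves, the resulting category is the
same.

\begin{Definition}
The \emph{shadow} of a path is the relation $f_1\cdots f_n$. Its \emph{excess}
is the dimension of the space of \emph{null trajectories}
\[
\{(x_0,\ldots,x_n)\mid x_0=0,\ x_n=0,\ (x_{i-1},x_i)\in f_i
\text{ for all } i\}.
\]
\end{Definition}

The excess of a pair $(f,g)$ is thus $\E(f,g)$.

\begin{Lemma}\label{lem-invariant}
Equivalent paths have the same shadow and the same excess.
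\end{Lemma}

\begin{proof}
A move clearly preserves the shadow. If $(f_i,f_{i+1})$ is replaced by
$f_if_{i+1}$, then deleting $x_i$ maps the old null trajectories linearly onto
the new ones. The kernel of this map is $\ker f_i\cap\Indet f_{i+1}$, which is
zero for a congenial pair.
\end{proof}

\section{Normal forms and indexed canonical relations}\label{sec-normal}

Let $V_k=\R^k\oplus(\R^k)^*$ with its standard symplectic form, and let
$\ell_k$ be the Lagrangian subspace~$\R^k$. It defines a morphism
$V_k\leftarrow\one$, again called $\ell_k$, and a morphism
$\one\leftarrow V_k$, called $\ell_k^t$. We have $\ell_k^t\ell_k=1_\one$ and
$\E(\ell_k^t,\ell_k)=k$.

For a relation $X\stackrel{h}{\longleftarrow}Y$ and an integer $k\geq0$, define
the \emph{normal form}
\[
N(h,k)=[\,1_X\times\ell_k^t,\ h\times\ell_k\,],
\]
whose middle space is $X\times V_k$. By~\eqref{eq-product}, it has shadow $h$
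and excess~$k$. Note that $N(h,0)=[h]$.

\begin{Lemma}\label{lem-pair}
For any $X\stackrel{f}{\longleftarrow}Y\stackrel{g}{\longleftarrow}Z$, we have
$[f,g]=N(fg,\E(f,g))$.
\end{Lemma}

\begin{proof}
Let $K=\ker f\cap\Indet g$ and $k=\dim K$. Since $0\times K\subseteq f$, the
subspace $K$ is isotropic. Extending a basis of $K$ to a symplectic basis
of~$Y$, we obtain a symplectic isomorphism $\phi$ to $Y$ from a product
$Y'\times V_k$ which carries $0\times\ell_k$ onto~$K$. Both
$(f\phi,\phi^{-1})$ and $(\phi^{-1},g)$ are congenial, so
$[f,g]=[f\phi,\phi^{-1},g]=[f\phi,\phi^{-1}g]$. The composite and the excess
are unchanged, so we may assume that $Y=Y'\times V_k$ and $K=0\times\ell_k$.

The Lagrangian subspace $f$ contains $0\times0\times\ell_k$, and therefore lies
in its orthogonal $X\times Y'\times\ell_k$. Hence $f=f'\times\ell_k^t$ for a
subspace $f'$ of $X\times\overline{Y'}$, which is isotropic of dimension
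$\dim f-k$ and so is Lagrangian. In the same way, $g=g'\times\ell_k$ for a
canonical relation $Y'\stackrel{g'}{\longleftarrow}Z$. By~\eqref{eq-product},
$fg=f'g'$ and $k=\E(f',g')+k$, so $(f',g')$ is congenial. Again
by~\eqref{eq-product}, both adjacent pairs in the path
\[
\big(\,1_X\times\ell_k^t,\ \ f'\times1_{V_k},\ \ g'\times\ell_k\,\big)
\]
are congenial. Composing the first pair gives $[f,g]$, and composing the second
gives $N(fg,k)$.
\end{proof}

\begin{Proposition}\label{prop-normal}
A morphism of $\WW(\SLREL)$ with shadow $h$ and excess $k$ is equal to
$N(h,k)$.
\end{Proposition}

\begin{proof}
A path of length one represents a normal form. For
$X\stackrel{f}{\longleftarrow}Y\stackrel{g}{\longleftarrow}Z$, the pair
$(f,1_Y\times\ell_j^t)$ is congenial, because its second entry has zero
indeterminacy. Thus
\[
[f]\,N(g,j)=[\,f,\ 1_Y\times\ell_j^t,\ g\times\ell_j\,]
=[\,f\times\ell_j^t,\ g\times\ell_j\,],
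\]
and this is a normal form by Lemma~\ref{lem-pair}. By induction on length,
every path represents some normal form. Lemma~\ref{lem-invariant} tells us
which one.
\end{proof}

A pair $(f,k)$ consisting of a linear canonical relation and an integer
$k\geq0$ is called an \emph{indexed canonical relation}. To state the
classification in full, we recall two operations from~\cite{LW}. The
\emph{monoidal product} of two WW-morphisms is formed by taking the Cartesian
product, entry by entry, of representing paths of equal length. The
\emph{trace} of an endomorphism $F$ of $X$ is
$[\epsilon](F\times1_{\overline X})[\delta]$, where
$X\times\overline X\stackrel{\delta}{\longleftarrow}\one$ and
$\one\stackrel{\epsilon}{\longleftarrow}X\times\overline X$ are both given by
the diagonal~$\Delta_X$.

\begin{Theorem}[Li-Bland and Weinstein]\label{thm-indexed}
Shadow and excess define a bijection between the morphisms $X\leftarrow Y$ in
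$\WW(\SLREL)$ and the indexed canonical relations to $X$ from~$Y$. Under this
bijection, composition and the monoidal product are given by
\begin{align}
(f,j)(g,k)&=(fg,\ j+k+\E(f,g)),\label{eq-composition}\\
(f,j)\times(g,k)&=(f\times g,\ j+k).\label{eq-monoidal}
\end{align}
The endomorphisms of $\one$ form the additive monoid of nonnegative integers,
which acts on all morphisms by $j\cdot(f,k)=(f,j+k)$. The trace of an
endomorphism $(f,k)$ of $X$ is $k+\dim(f\cap\Delta_X)$.
\end{Theorem}

\begin{proof}
The map is well defined by Lemma~\ref{lem-invariant}, and $N$ is its inverse by
Proposition~\ref{prop-normal}.

The composite $N(f,j)N(g,k)$ is represented by the path
$(1_X\times\ell_j^t,\,f\times\ell_j,\,1_Y\times\ell_k^t,\,g\times\ell_k)$. Its
shadow is $fg$, and its null trajectories are the sequences
\[
\big(0,\ (0,u),\ y,\ (y,v),\ 0\big),\qquad
u\in\ell_j,\quad y\in\ker f\cap\Indet g,\quad v\in\ell_k.
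\]
This proves~\eqref{eq-composition}. When two paths are multiplied entry by
entry, both the shadow and the space of null trajectories are replaced by
Cartesian products. This proves~\eqref{eq-monoidal}, and shows at the same time
that the monoidal product is independent of the representatives.

The only relation $\one\leftarrow\one$ is the identity, so the statements about
endomorphisms of $\one$ are special cases of these two formulas. Finally,
$\ker(f\times1_{\overline X})=\ker f\times0$ meets $\Delta_X$ only in zero.
Hence $(f\times1_{\overline X},k)(\delta,0)$ is the subspace $f$ of
$X\times\overline X$, regarded as a morphism from $\one$, with index~$k$.
Composing with $(\epsilon,0)$ adds $\dim(f\cap\Delta_X)$ to the index.
\end{proof}

\begin{Remark}
The same proof gives the equivariant classification in~\cite{We24}. If a
compact group acts on all the spaces and preserves the relations, choose an
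invariant compatible complex structure $J$ on $Y$ in Lemma~\ref{lem-pair}. Then
$K\oplus JK$ is an invariant symplectic summand isomorphic to $K\oplus K^*$.
Use $K\subseteq K\oplus K^*$ in place of $\ell_k\subseteq V_k$, and record
isomorphism classes of representations in place of dimensions.
\end{Remark}

\section{Composition in the Sabot topology}

Let $\Lag(X)$ be the Lagrangian Grassmannian of~$X$, and let
$\Lag_\bullet(X)$ be the disjoint union of the \emph{levels}
$\Lag(X)\times\{k\}$, $k\geq0$. We refer to the disjoint union topology as the
\emph{ordinary} one. The function $d(L,L')=\dim L-\dim(L\cap L')$ is a metric
on $\Lag(X)$, so the rule
\[
(L,j)\leq(L',k)\quad\Longleftrightarrow\quad d(L,L')\leq k-j
\]
defines a partial order. For $U\subseteq\Lag_\bullet(X)$, let $S(U)$ be the set
of elements lying below some element of~$U$. We call $U$ a \emph{lower set} if
$S(U)=U$. The \emph{Sabot topology} of~\cite{LW} is generated by the sets
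$S(U)$, where $U$ is an ordinary open subset of one level.

\begin{Lemma}\label{lem-open}
The Sabot open sets are precisely the lower sets which are open in the ordinary
topology.
\end{Lemma}

\begin{proof}
The open lower sets form a topology, and each of them, say $O$, is the union of
the sets $S(U)$, where $U$ runs over the intersections of $O$ with the levels.
It remains to see that the lower set $S(U)$ is open whenever $U$ is. Suppose
that $(L,j)\leq(M,k)\in U$. For $\phi\in\mathrm{Sp}(X)$ near the identity, we
have $(\phi L,j)\leq(\phi M,k)\in U$. Since the Lie group $\mathrm{Sp}(X)$ acts
transitively on $\Lag(X)$, these $\phi L$ fill a neighborhood of~$L$.
\end{proof}

Now fix $X$, $Y$, $Z$, and put $n=\frac12\dim(X\times Z)$. For canonical
relations $X\stackrel{f}{\longleftarrow}Y\stackrel{g}{\longleftarrow}Z$ and
$X\stackrel{h}{\longleftarrow}Z$, consider the space of ``triangles''
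\[
T(f,g,h)=\{(x,y,z)\mid (x,y)\in f,\ (y,z)\in g,\ (x,z)\in h\}.
\]
It allows us to compare an indexed relation with a composite without computing
the composite.

\begin{Lemma}\label{lem-triangle}
We have $(h,m)\leq(f,j)(g,k)$ if and only if
\begin{equation}\label{eq-triangle}
m+n\leq j+k+\dim T(f,g,h).
\end{equation}
\end{Lemma}

\begin{proof}
Forgetting $y$ maps $T(f,g,h)$ onto $fg\cap h$ with kernel
$\ker f\cap\Indet g$. Thus $\dim T(f,g,h)=\E(f,g)+n-d(h,fg)$, and
\eqref{eq-triangle} reads $d(h,fg)\leq j+k+\E(f,g)-m$.
\end{proof}

\begin{Theorem}[Li-Bland and Weinstein]\label{thm-continuous}
Composition, as a map from
$\Lag_\bullet(X\times\overline Y)\times\Lag_\bullet(Y\times\overline Z)$ to
$\Lag_\bullet(X\times\overline Z)$, is continuous for the Sabot topologies.
\end{Theorem}

\begin{proof}
We first check that composition preserves order. Let $(f,j)\leq(f',j')$. The
triangles in $T(f,g,h)$ with $(x,y)\in f'$ form a subspace of codimension at
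most $d(f,f')\leq j'-j$, and they belong to $T(f',g,h)$. So the right-hand side
of~\eqref{eq-triangle} does not decrease when $(f,j)$ is replaced by $(f',j')$.
Taking $(h,m)=(f,j)(g,k)$, we get $(f,j)(g,k)\leq(f',j')(g,k)$. The second
factor is treated in the same way.

Let $O$ be Sabot open, and let $\Omega$ be its inverse image under composition.
We claim that the complement of $\Omega$ is closed in the ordinary topology.
Suppose that $f_i\to f$ and $g_i\to g$, with $(f_i,j)(g_i,k)\notin O$ for
all~$i$. The indices of these composites are at most $j+k+\dim Y$, and
Lagrangian Grassmannians are compact. After passing to a subsequence, the
composites therefore have the form $(h_i,m)$ with $h_i\to h$. By
Lemma~\ref{lem-open}, $(h,m)\notin O$. Inequality~\eqref{eq-triangle} holds for
each $(f_i,g_i,h_i)$, and it persists in the limit, since the dimension of an
intersection of subspaces is upper semicontinuous. Hence
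$(h,m)\leq(f,j)(g,k)$. As $O$ is a lower set, $(f,j)(g,k)\notin O$, which
proves the claim.

Each point of $\Omega$ thus lies in a product $U\times U'\subseteq\Omega$ of
ordinary open subsets of levels. Since composition preserves order and $O$ is a
lower set, $\Omega$ also contains the Sabot neighborhood $S(U)\times S(U')$ of
that point.
\end{proof}

\section{Reduction as a quotient map}

Let $C\subseteq X$ be coisotropic, with $I=C^\perp$ of dimension $r$, and let
$W=C/I$. For $L\in\Lag(X)$, write $L^C$ for the image of $L\cap C$ in~$W$. The
relation $\{(c+I,c)\mid c\in C\}$ has kernel~$I$, so composition with it sends
$(L,k)$ to $(L^C,k+\dim(L\cap I))$. This \emph{indexed reduction} is Sabot
continuous by Theorem~\ref{thm-continuous}. Restricting it to level zero, where
the Sabot topology is the ordinary one, we get a continuous map
\[
\rho(L)=\big(L^C,\dim(L\cap I)\big)
\]
from $\Lag(X)$ to the union $\Lag_{\leq r}(W)$ of the levels $0,\ldots,r$.

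The following is \cite[Theorem~9.1]{LW}. As there, the point is to deform a
Lagrangian subspace so as to reach any prescribed lower element. We write the
deformation as a quadratic generating family in the sense of
H\"ormander~\cite{Ho}.

\begin{Theorem}
The map $\rho$ is surjective and open. Consequently, the Sabot topology on
$\Lag_{\leq r}(W)$ is the quotient of the ordinary topology on $\Lag(X)$.
\end{Theorem}

\begin{proof}
Identify $X$ with $W\times V_r$ so that $I=0\times\ell_r$. Then
$\rho(\Lambda\times M)=(\Lambda,\dim(M\cap\ell_r))$ for $\Lambda\in\Lag(W)$ and
$M\in\Lag(V_r)$, so $\rho$ is surjective. It is also
$\mathrm{Sp}(W)$-equivariant, so the image of an open set is open in the
ordinary topology. By Lemma~\ref{lem-open}, we need only show that this image
is a lower set. Given $(\Lambda',j)\leq(\Lambda,k)=\rho(L)$, we will find $L_t$
tending to $L$ as $t\to0$, with $\rho(L_t)=(\Lambda',j)$ for $t\neq0$.

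Let $P,P'\subseteq C$ be the inverse images of $\Lambda,\Lambda'$; they are
Lagrangian in~$X$. Choose a Lagrangian subspace transversal to $L$, $P$ and
$P'$, and use it to identify $X$ with $P\oplus P^*$. Then $C=P\oplus I^\circ$,
where $I^\circ$ is the annihilator of~$I$, and $L$ and $P'$ are the graphs of
$dQ$ and $dq$ for quadratic forms $Q$ and $q$ on~$P$. The radical of $q$ is
$P\cap P'$, so it contains~$I$, and $q$ has rank $d(\Lambda,\Lambda')\leq k-j$.
Since $P=(L\cap C)+I$, we have $L\cap C=L\cap P=\rad Q$.

Put $K=L\cap I$, and choose complements so that $\rad Q=E\oplus K$ and
$I=K\oplus R$. In the coordinates $(x,u,v)$ on $P=E\oplus K\oplus R$, the form
$q$ depends only on~$x$, while $Q$ depends only on $v$ and is nondegenerate
on~$R$. By diagonalizing $q$, we can write $q(x)=b(Ax)$, where $A\colon E\to K$
is linear and $b$ is a quadratic form on $K$ of rank exactly $k-j$. Let $L_t$
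be the graph of $dQ_t$, where
\[
Q_t(x,u,v)=Q(v)+q(x)-b(Ax-tu).
\]
Then $L_0=L$. For $t\neq0$, the differential $dQ_t$ annihilates $I$ exactly at
the points where $v=0$ and $Ax-tu\in\rad b$. Every $x$ occurs in such a point,
and $dQ_t=dq$ there. Thus $(L_t\cap C)+I=P'$, that is, $L_t^C=\Lambda'$.
Setting $x=0$ gives $L_t\cap I=\rad b$, which has dimension~$j$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BT}
Benenti S., Tulczyjew W., Relazioni lineari simplettiche,
\textit{Mem. Accad. Sci. Torino} \textbf{5} (1981), 71--140.

\bibitem{GS}
Guillemin V., Sternberg S., Some problems in integral geometry and some related
problems in micro-local analysis, \textit{Amer. J. Math.} \textbf{101} (1979),
915--955.

\bibitem{Ho}
H\"ormander L., Fourier integral operators.~I, \textit{Acta Math.}
\textbf{127} (1971), 79--183.

\bibitem{LW}
Li-Bland D., Weinstein A., Selective categories and linear canonical relations,
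\textit{SIGMA} \textbf{10} (2014), 100, 31~pages, arXiv:1401.7302.

\bibitem{Sa}
Sabot C., Electrical networks, symplectic reductions, and application to the
renormalization map of self-similar lattices, arXiv:math-ph/0304015.

\bibitem{WW}
Wehrheim K., Woodward C.T., Functoriality for Lagrangian correspondences in
Floer theory, \textit{Quantum Topol.} \textbf{1} (2010), 129--170,
arXiv:0708.2851.

\bibitem{We11}
Weinstein A., A note on the Wehrheim--Woodward category,
\textit{J. Geom. Mech.} \textbf{3} (2011), 507--515, arXiv:1012.0105.

\bibitem{We15}
Weinstein A., Categories of (co)isotropic linear relations, arXiv:1503.06240.

\bibitem{We24}
Weinstein A., The Wehrheim--Woodward category of linear canonical relations
between $G$-spaces, \textit{SIGMA} \textbf{20} (2024), 101, arXiv:2408.06363.

\end{thebibliography}
\end{document}
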